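\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cW{{\mathcal W}}
\newcommand\fD{{\mathfrak D}}
\newcommand\fP{{\mathfrak P}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp regularity of the response]{Sharp regularity of the response for\\ intermittent maps with critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{\alpha,\beta}$ be the SRB measure of the intermittent map $T_{\alpha,\beta}$ with critical point. We prove that $(\alpha,\beta)\mapsto\int\phi\,d\mu_{\alpha,\beta}$ is $C^\infty$, and obeys the linear response formula, on every open set on which it is defined. Its $k$th derivative in $\alpha$ is at most $k!\,((1+o(1))\log k/(\pi\alpha))^k$, so it is quasianalytic. For generic $C^\infty$ observables this bound is sharp, including the constant, and the response is nowhere analytic. For observables that are analytic at the neutral fixed point, the response is analytic.
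\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interval maps
\begin{equation}\label{eq:map}
T_{\alpha,\beta}(x)=\begin{cases}x(1+2^\alpha x^\alpha),&x\in[0,\frac12),\\ 2^\beta(x-\frac12)^\beta,&x\in[\frac12,1],\end{cases}
\qquad\alpha>0,\quad\beta>\tfrac12.
\end{equation}
The origin is a neutral fixed point. The point $\frac12$ is critical if $\beta>1$ and singular if $\beta<1$. The restriction $\beta>\frac12$ says that the fixed point $1$ has multiplier larger than one. The case $\beta=1$ is the Liverani--Saussol--Vaienti (LSV) family \cite{LSV}; for other values of $\beta$ see \cite{Cui,CLM}. An absolutely continuous invariant probability measure $\mu_{\alpha,\beta}$ exists exactly when $\alpha\beta<1$. Our aim is to determine the regularity of
$$\cR_\phi(\alpha,\beta)=\int_0^1\phi\,d\mu_{\alpha,\beta}.$$

Differentiability of such averages, known as linear response, was proved by Ruelle \cite{Ru} for Axiom A attractors. For the LSV family it is due to Baladi and Todd \cite{BT}, who gave a formula for the derivative and included $\alpha=0$, to Korepanov \cite{K}, who obtained continuous differentiability and pointwise bounds on the derivative of the density, and to Bahsoun and Saussol \cite{BS}, who also treated infinite measures. Arima \cite{A} recently computed the one-sided derivative at the transition point $\alpha=1$. Random compositions and circle maps are considered in \cite{DGS,E}.

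The result closest to ours is that of Lepp\"anen \cite{L}. He proved that $\cR_\phi$ is differentiable, with a linear response formula, provided that $\beta\ge1$, $\alpha\beta<1$ and
\begin{equation}\label{eq:Lq}
\int_0^1|\phi(x)|^qx^{\frac1\beta-\alpha-1}\,dx<\infty
\end{equation}
for some $q>(1-\alpha\beta)^{-1}$.

These results concern the first derivative. For analytic families of uniformly expanding analytic maps the response is analytic, even for bounded measurable observables, and it is natural to ask whether the same holds for \eqref{eq:map}. We show that it does not, even for the LSV family and $C^\infty$ observables. Analyticity fails by a logarithmic factor, which we compute exactly.

\subsection*{Notation and conventions}
The letters $C,c$ stand for positive constants that need not be the same at each occurrence.
\begin{itemize}
\item $m$ is Lebesgue measure, $Y=[\frac12,1]$, and $L_k=\log(k+2)$.
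\item $\gamma=(\alpha,\beta)$ and $\theta=1/(\alpha\beta)$. A prime is a spatial derivative, and $\partial_1,\partial_2$ are the derivatives in $\alpha,\beta$. The subscript $\gamma$ is often dropped.
\item $H^\infty(V)$ is the space of bounded holomorphic functions on $V$, with the supremum norm.
\end{itemize}

\subsection{Setting and main result}
Put
$$\fP=(0,\infty)\times(\tfrac12,\infty),\qquad\fD=\{\gamma\in\fP:\alpha\beta<1\}.$$
Let $f_1,f_2$ be the left and right branches of $T_\gamma$ and let $g_1,g_2$ be their inverses, so $g_2(x)=\frac12(1+x^{1/\beta})$. The transfer operator is $\cL=\cN_1+\cN_2$, where $\cN_i\varphi=g_i'\cdot\varphi\circ g_i$. The functions $X_i=(\partial_if_i)\circ g_i$ are
$$X_1=2^\alpha g_1^{1+\alpha}\log(2g_1),\qquad X_2(x)=\beta^{-1}x\log x.$$
For $\gamma\in\fP$ let $\rho_\gamma$ be the invariant density with $\int_Y\rho_\gamma\,dm=1$. For $\gamma\in\fD$ the density of $\mu_\gamma$ is $h_\gamma=\rho_\gamma/Z(\gamma)$, where $Z(\gamma)=\int_0^1\rho_\gamma\,dm$.

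We call a measurable function $\phi$ \emph{admissible at $\gamma$} if
$$\int_0^1|\phi(x)|\,x^{\frac1\beta-\alpha-1-\ve}\,dx<\infty\quad\text{for some }\ve>0.$$
Since $h_\gamma(x)\asymp x^{1/\beta-\alpha-1}$, at a point $\gamma\in\fD$ this means precisely that $\cR_\phi$ is defined in a neighborhood of $\gamma$.

\begin{thm}[Sharp regularity of the response]\label{thm:main}
Let $\gamma=(\alpha,\beta)\in\fD$.
\begin{itemize}
\item[(i)] If $\phi$ is admissible at $\gamma$, then $\cR_\phi$ is $C^\infty$ near $\gamma$. For every $\kappa>1/(\pi\alpha)$ there are $C$ and a neighborhood of $\gamma$ on which
\begin{equation}\label{eq:upper}
|\partial_1^k\partial_2^l\cR_\phi|\le C^{l+1}\,k!\,l!\,(\kappa L_k)^k\qquad\forall k,l\ge0.
\end{equation}
\item[(ii)] For all $\phi$ in a residual subset of $C^\infty[0,1]$,
$$\limsup_{k\to\infty}\frac1{\log k}\biggl|\frac{\partial_1^k\cR_\phi(\gamma)}{k!}\biggr|^{1/k}=\frac1{\pi\alpha}.$$
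\item[(iii)] If $\phi\in L^1(m)$ agrees near $0$ with a convergent power series, then $\cR_\phi$ is real analytic on $\fD$.
\item[(iv)] If $\phi$ is admissible at $\gamma$, then for $i=1,2$,
$$\partial_i\cR_\phi(\gamma)=-\sum_{k=0}^\infty\int_0^1\phi\cdot\cL^k\bigl[(X_i\,\cN_ih_\gamma)'\bigr]\,dm,$$
and the series converges absolutely.
\end{itemize}
\end{thm}

\begin{remark}
By H\"older's inequality, \eqref{eq:Lq} with any $q>1$ implies admissibility. Thus (i) and (iv) contain the main theorem of \cite{L}, with derivatives in $\beta$ at $\beta=1$ understood there from the right.
\end{remark}

\begin{remark}
As $\sum_{k\ge1}1/(kL_k)=\infty$, the Denjoy--Carleman theorem shows that \eqref{eq:upper} defines a quasianalytic class. So for bounded $\phi$, the Taylor series of $\cR_\phi$ at one point determines $\cR_\phi$ on all of $\fD$. On the other hand, (ii) can be applied at countably many parameters at once. Hence for generic $\phi\in C^\infty[0,1]$, neither $\cR_\phi$ nor its restriction to the LSV line $\beta=1$ is analytic at any point.
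\end{remark}

Smoothness persists at $\alpha=0$, where $f_1(x)=2x$, and at the transition to infinite measure.

\begin{thm}[Boundary parameters]\label{thm:bdry}
Let $\gamma_0=(\alpha_0,\beta_0)$ with $\beta_0>\frac12$.
\begin{itemize}
\item[(i)] If $\alpha_0=0$ and $\phi$ is admissible at $\gamma_0$, then $\cR_\phi$ is $C^\infty$ on a neighborhood of $\gamma_0$ in $\{\alpha\ge0\}$.
\item[(ii)] If $\alpha_0\beta_0=1$ and $\phi-\phi(0)$ is admissible at $\gamma_0$, then $(\cR_\phi-\phi(0))/(1-\alpha\beta)$ extends from $\fD$ to a $C^\infty$ function near $\gamma_0$. Its value at $\gamma_0$ is
$$\frac{2^{1+\alpha_0}\alpha_0}{\rho_{\gamma_0}(\frac12)}\int_0^1(\phi-\phi(0))\,\rho_{\gamma_0}\,dm.$$
\end{itemize}
\end{thm}

In particular, for H\"older $\phi$ the LSV response is $C^\infty$ on the closed interval $0\le\alpha\le1$. For $\beta_0=1$, the value in (ii) is the one found in \cite{A}.

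The proof of Theorem \ref{thm:main} does not use the cones of \cite{BT,L}. It has three ingredients.
\begin{itemize}
\item[(1)] We induce on $Y$, as in \cite{K,BS}, but with complex parameters. Holomorphic function spaces and Fatou coordinates have been applied to individual intermittent maps by Rugh \cite{Rugh} and by Korepanov, Wei and Wormell \cite{KWW}. The latter prove that the LSV density is analytic in $x$.
\item[(2)] When $x$ is small, a small imaginary change of $\alpha$ makes $x^{-\alpha}$ wind many times around the origin. We replace the density by a chain of sectorial solutions of its functional equation, whose differences are exponentially small Fourier series in a Fatou coordinate. This construction comes from the \'Ecalle--Voronin theory of parabolic germs (see \cite{Sau}), and we glue the solutions by the classical Cauchy--Heine device. The differences cause the factor $(\log k)^k$. To prove (ii) we must show that they do not vanish.
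\item[(3)] For (iv) we use an operator renewal equation in the manner of Sarig \cite{S} and Gou\"ezel \cite{G}. The possibility of using renewal theory is mentioned in \cite{L}.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{sec:induce} treats the induced map. Section \ref{sec:sectors} constructs the sectorial solutions, and Section \ref{sec:reg} deduces pointwise bounds on all parameter derivatives of $\rho_\gamma$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The non-vanishing lemma is proved in Appendix \ref{app:a}, and Theorem \ref{thm:bdry} in Appendix \ref{app:b}.

\section{Inducing with complex parameters}\label{sec:induce}

Fix $\gamma_0=(\alpha_0,\beta_0)\in\fP$, $0<\delta<\frac1{10}$ and $0<\tau<1/(\alpha_0\beta_0)$. Let
$$U=\{\gamma\in\mathbb C^2:|\alpha-\alpha_0|<r,\ |\beta-\beta_0|<r\},$$
where $r<\alpha_0/2$ is so small that $\Re\theta-\pi|\Im\theta|\ge\tau$ on $U$. We decrease $r$ when necessary. Estimates are uniform in $\gamma\in U$.

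\subsection{Orbits near the neutral fixed point}
In the coordinate $v=v_\alpha(x)=\alpha^{-1}(2x)^{-\alpha}$, the maps $f_1$ and $g_1$ become
$$F(v)=v\Bigl(1+\frac1{\alpha v}\Bigr)^{-\alpha}=v-1+\frac bv+O(v^{-2}),\qquad G(v)=v+1-\frac bv+O(v^{-2}),$$
where $b=(1+\alpha)/(2\alpha)$. Both are holomorphic in $(\alpha,v)$ for large $|v|$. Moreover $g_2=E\circ v_\alpha$, where
$$E(v)=\tfrac12+a_\gamma v^{-\theta},\qquad a_\gamma=2^{-1-1/\beta}\alpha^{-\theta}.$$

\begin{lem}\label{lem:orbit}
There are $M,C\ge1$ such that if $|v|>M$ and $|\arg v|<\pi-\delta$, then $G^nv$ is defined for all $n\ge0$, and
\begin{gather*}
|G^nv|\ge(|v|+n)/C,\qquad|\arg G^nv|<\pi,\\
|G^nv-v-n|\le C\log(1+n/|v|),\qquad|(G^n)'(v)-1|\le C/|v|.
\end{gather*}
The same holds for $v\mapsto-F(-v)$ in place of $G$.
\end{lem}

\begin{proof}
With $\eta=\sin(\delta/2)$ we have $|v+n|\ge\eta(|v|+n)$. Choose $M$ such that $|G(w)-w-1|\le\eta^2/2$ for $|w|\ge\eta M/2$. By induction, $|G^nv-v-n|\le n\eta^2/2\le\frac\eta2|v+n|$, which gives the first two bounds. The other two follow by summing $G(w)-w-1=O(w^{-1})$ and $\log G'(w)=O(w^{-2})$ along the orbit. The proof for $-F(-v)$ is identical.
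\end{proof}

\subsection{The invariant density}
The inverse branches of the first return map to $Y$ are $\psi_n=g_2\circ g_1^n$, $n\ge0$. Put
$$\cM_n\varphi=\cN_1^n\cN_2\varphi=\psi_n'\cdot\varphi\circ\psi_n,\qquad\cM(z)=\sum_{n\ge0}z^{n+1}\cM_n,\qquad\cM=\cM(1).$$

Let $J\subset(0,1]$ be a compact interval. Choose $N$ with $v_{\alpha_0}(g_1^N(1))>2M$ at $\gamma_0$, and write $\psi_{N+n}=E\circ G^n\circ v_\alpha\circ g_1^N$. By Lemma \ref{lem:orbit} and Cauchy's estimate, all $\psi_n$ are holomorphic in $(\gamma,x)$ on a common complex neighborhood of $\{\gamma_0\}\times J$, where
\begin{equation}\label{eq:branches}
|\psi_n-\tfrac12|\le C(n+1)^{-\tau},\qquad|\psi_n'|\le C(n+1)^{-1-\tau},\qquad|\psi_n''/\psi_n'|\le C.
\end{equation}
For real $\gamma$, the map $g_1^n$ is concave and fixes $0$, so $(g_1^n)'(y)\le g_1^n(y)/y$. Hence on $Y$,
\begin{equation}\label{eq:contract}
0<\psi_n'(y)\le\frac{g_1^n(y)^{1/\beta}}{2\beta y}\le\frac{y^{1/\beta-1}}{2\beta}\le\lambda:=\max\Bigl\{\frac1{2\beta},\frac{2^{-1/\beta}}\beta\Bigr\}<1.
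\end{equation}

Let $V=\{x\in\mathbb C:\operatorname{dist}(x,Y)<\eta\}$. By \eqref{eq:branches} and \eqref{eq:contract}, if first $\eta$ and then $r$ are sufficiently small, all $\psi_n$ with $\gamma\in U$ map $V$ into one compact subset of $V$. Thus $\cM(z)$ is a compact operator on $H^\infty(V)$ for $|z|\le1$. By Cauchy's estimates it depends holomorphically on $\gamma$.

\begin{lem}\label{lem:spec}
Let $\gamma\in U$ be real. If $|z|\le1$ and $z\ne1$, then $I-\cM(z)$ is invertible on $H^\infty(V)$. The number $1$ is an algebraically simple eigenvalue of $\cM$, with an eigenfunction that is positive on $Y$.
\end{lem}

\begin{proof}
Suppose that $\cM(z)\varphi=\varphi\ne0$ and $|z|\le1$. Then $|\varphi|\le\sum_n\psi_n'\,|\varphi\circ\psi_n|$ on $Y$. The two sides are continuous and have the same integral, so they are equal. A zero $y\in Y$ of $\varphi$ would produce zeros $\psi_n(y)$ accumulating at $\frac12\in V$. Hence $\varphi$ has no zero in $Y$. At the point $1=\psi_0(1)$, equality forces $|z|=1$, and forces the term $z\psi_0'(1)\varphi(1)$ to be a positive multiple of the sum $\varphi(1)$. So $z=1$. The first claim follows by compactness.

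Since $\cM$ is compact and preserves $\int_Y\cdot\,dm$, it has a nonzero fixed vector. No such vector vanishes at a point of $Y$, so the fixed space is one-dimensional. It is invariant under $\varphi(x)\mapsto\overline{\varphi(\bar x)}$, and therefore is spanned by a function positive on $Y$. This function has nonzero integral, so it is not in the range of $I-\cM$.
\end{proof}

\begin{lem}\label{lem:rho}
For $\gamma\in\fP$ there is a unique invariant density $\rho_\gamma$ with $\int_Y\rho_\gamma\,dm=1$. It is positive and jointly real analytic on $\fP\times(0,1]$, and
\begin{equation}\label{eq:rho}
\rho_\gamma=\sum_{n\ge0}\psi_n'\cdot\rho_\gamma\circ\psi_n\quad\text{on }(0,1].
\end{equation}
For small $r$, the map $\gamma\mapsto\rho_\gamma|_Y$ extends to a bounded holomorphic map $U\to H^\infty(V)$.
\end{lem}

\begin{proof}
Perturbation theory for a simple eigenvalue gives a holomorphic eigenvalue of $\cM$ and a holomorphic eigenvector $\rho_\gamma\in H^\infty(V)$ with integral $1$ over $Y$. Integration shows that the eigenvalue is $1$ for real $\gamma$. Extend $\rho_\gamma$ to $(0,1]$ by \eqref{eq:rho}. Then $\cL\rho_\gamma=\rho_\gamma$, and joint analyticity follows from \eqref{eq:branches}. The first return map has full branches, uniform expansion and bounded distortion, and every $x>0$ enters $Y$. So $T_\gamma$ is conservative and ergodic, which gives uniqueness.
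\end{proof}

We may assume that $|\rho_\gamma(\frac12)|\ge c$ on $U$.

\section{Continuation of the density to sectors}\label{sec:sectors}

We now regard $v$ as a point of the Riemann surface of the logarithm. For large $|v|$ the maps $F$ and $G$ lift to this surface, changing $\arg v$ by $O(1/|v|)$. Let
$$Q(v)=-E'(v)\rho_\gamma(E(v))=a_\gamma\theta v^{-\theta-1}\rho_\gamma(\tfrac12+a_\gamma v^{-\theta}).$$
For $j\in\mathbb Z$ put $S_j=\{|v|>Me^{|j|},\ |\arg v-j\pi|<\pi-\delta\}$, and define on $S_j$
$$A_j=\sum_{n\ge0}(G^n)'\cdot Q\circ G^n\quad(j\text{ even}),\qquad A_j=-\sum_{n\ge1}(F^n)'\cdot Q\circ F^n\quad(j\text{ odd}).$$
We increase $M$ when necessary. For real $\gamma$ and small $x$, formula \eqref{eq:rho} reads
\begin{equation}\label{eq:rhoA}
x\rho_\gamma(x)=\alpha vA_0(v),\qquad v=v_\alpha(x).
\end{equation}

\begin{lem}\label{lem:A}
The function $A_j$ is holomorphic on $U\times S_j$, and $|A_j(v)|\le C|v|^{-\tau}$ with $C$ independent of $j$. If $v,Gv\in S_j$, then
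\begin{equation}\label{eq:cohom}
A_j(v)=Q(v)+G'(v)A_j(Gv).
\end{equation}
For $j=0,1$ we have
\begin{equation}\label{eq:asymp}
A_j(v)=a_\gamma\rho_\gamma(\tfrac12)\,v^{-\theta}\bigl(1+O(|v|^{-\min\{1,\tau\}})\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $v_n$ be $G^nv$ or $F^nv$ according to the parity of $j$. By Lemma \ref{lem:orbit}, $|v_n|\ge(|v|+n)/C\ge e^{|j|}$ and $|\arg v_n|\le\pi(|j|+1)\le\pi(\log|v_n|+1)$. Therefore
$$|v_n^{-\theta}|\le C|v_n|^{-\Re\theta+\pi|\Im\theta|}\le C|v_n|^{-\tau}.$$
For large $M$ it follows that $E(v_n)\in V$ and $|Q(v_n)|\le C(|v|+n)^{-1-\tau}$. This gives convergence and the bound. Shifting the index gives \eqref{eq:cohom}.

For $j=0$, the $n$th term is $a_\gamma\rho_\gamma(\frac12)\theta(v+n)^{-\theta-1}$ times a factor $1+O(|v|^{-\min\{1,\tau\}})$, uniformly in $n$. Comparing the sum with an integral gives \eqref{eq:asymp}. For $j=1$, replace $v+n$ by $v-n$.
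\end{proof}

In particular, \eqref{eq:rhoA} and \eqref{eq:asymp} show that
\begin{equation}\label{eq:size}
\rho_\gamma(x)\asymp x^{\frac1\beta-\alpha-1}\qquad(\gamma\in\fP).
\end{equation}

To compare consecutive $A_j$ we use a Fatou coordinate. Let
$$e_0(v)=G(v)-v-1+b\log(G(v)/v)=O(v^{-2}),$$
and define $\Phi(v)=v+b\log v+\sum_{n\ge0}e_0(G^nv)$ on $S_0$. By Lemma \ref{lem:orbit}, $\Phi$ is holomorphic in $(\alpha,v)$, and
\begin{equation}\label{eq:Phi}
\Phi\circ G=\Phi+1,\qquad\Phi(v)=v+O(\log|v|),\qquad\Phi'(v)=1+O(1/|v|).
\end{equation}
For $v\in S_j\cap S_{j+1}$, the expressions $\Phi(v)$ and $\Im v$ refer to the projection of $v$ to $\mathbb C$.

\begin{lem}\label{lem:jump}
There are $K,C$, independent of $j$, and holomorphic functions $c_{j,p}$ on $U$ with $|c_{j,p}|\le C\exp(6\pi pMe^{|j|})$, such that on
$$W_j=\bigl\{|v|>KMe^{|j|},\ |\arg v-(j+\tfrac12)\pi|<\tfrac\pi2-3\delta\bigr\}$$
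we have
\begin{equation}\label{eq:jump}
A_j-A_{j+1}=\Phi'\sum_{p\ge1}c_{j,p}(\gamma)\,e^{(-1)^j2\pi ip\Phi},\qquad|A_j-A_{j+1}|\le Ce^{-\pi|\Im v|}.
\end{equation}
\end{lem}

\begin{proof}
We treat even $j$; for odd $j$ use the lower half-plane. Replacing $M$ by $eM$, we may assume that Lemma \ref{lem:A} applies to both $A_j$ and $A_{j+1}$ for $|v|>L:=Me^{|j|}$. Consider the convex cones
$$\Gamma_k=\{ikL+z:k\delta<\arg z<\pi-k\delta\},\qquad k=1,2.$$
Both functions are defined on the lift of $\Gamma_1$ with $j\pi<\arg v<(j+1)\pi$. For large $M$ we have $|\Phi'-1|<\frac12$ on $\Gamma_1$, so $\Phi$ is injective there. Each $\xi\in\Gamma_2$ has distance at least $c|\xi|$ from $\partial\Gamma_1$, where $c=\frac12\sin\delta$. By \eqref{eq:Phi} and Rouch\'e's theorem, $\xi=\Phi(v)$ for some $v$ with $|v-\xi|<c|\xi|/2$. For large $M$, also $Gv\in\Gamma_1$.

By \eqref{eq:cohom}, the function $(A_j-A_{j+1})/\Phi'$ is $G$-invariant. Its composition with $\Phi^{-1}$ is therefore a $1$-periodic function on $\Gamma_2$. This function is bounded uniformly in $j$ and tends to zero at infinity. It extends periodically to $\{\Im\xi>2L+1\}$, where it has an expansion $\sum_{p\ge1}c_{j,p}e^{2\pi ip\xi}$. Computing the coefficients on the segment $[3iL,3iL+1]$ gives their bound and their holomorphy.

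Finally, if $K$ is large and $v\in W_j$, then $v\in\Gamma_1$, $\Phi(v)\in\Gamma_2$ and $\Im\Phi(v)\ge\frac12\Im v+3L$. This yields \eqref{eq:jump}.
\end{proof}

The next lemma is the source of non-analyticity. It is proved in Appendix \ref{app:a}.

\begin{lem}\label{lem:nonzero}
There is $p\ge1$ such that $\alpha\mapsto c_{0,p}(\alpha,\beta_0)$ does not vanish identically near $\alpha_0$.
\end{lem}

\section{Regularity properties of $\rho_\gamma$}\label{sec:reg}

\begin{lem}\label{lem:deriv}
Let $\gamma_0\in\fP$, $\kappa>1/(\pi\alpha_0)$ and $\sigma<\frac1{\beta_0}-\alpha_0$. There is $C$ such that for all real $\gamma$ near $\gamma_0$, all $k,l\ge0$ and all $x\in(0,1]$,
$$|\partial_1^k\partial_2^l\rho_\gamma(x)|\le C^{l+1}\,k!\,l!\,(\kappa L_k)^k\,x^{\sigma-1}.$$
\end{lem}

\begin{proof}
Choose $\delta$, $\tau$ and then $r$ so that, on $U$,
$$|\arg\alpha|<\delta,\qquad(\tau-1)\Re\alpha\ge\sigma,\qquad\kappa(\pi-2\delta)(\alpha_0-2r)>1.$$
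Write $x=\frac12e^{-s}$ and define
\begin{equation}\label{eq:B}
B_j(\gamma,s)=\alpha vA_j(v),\qquad\text{where }\log v=\alpha s-\log\alpha.
\end{equation}
For real $\gamma$ and large $s$ we have $x\rho_\gamma(x)=B_0(\gamma,s)$.

Note that $|v|\ge ce^{(\alpha_0-r)s}$ and $|\arg v-s\Im\alpha|<\delta$. If $|s\Im\alpha-j\pi|\le\pi$, then $|j|\le rs+1$. Since $2r<\alpha_0$, it follows that $|v|>KMe^{|j|}$ once $s$ exceeds some $s_0\ge1$. For $s\ge s_0$, Lemmas \ref{lem:A} and \ref{lem:jump} thus give
\begin{align}
|B_j|&\le Ce^{-\sigma s}&&\text{if }|s\Im\alpha-j\pi|\le\pi-2\delta,\label{eq:B1}\\
|B_j-B_{j+1}|&\le C\exp(-ce^{(\alpha_0-r)s})&&\text{if }s\Im\alpha=(j+\tfrac12)\pi.\label{eq:B2}
\end{align}
We also require $s_0>2\pi/r$.

Fix a real $\alpha_1$ with $|\alpha_1-\alpha_0|<r/2$ and a complex $\beta$ with $|\beta-\beta_0|<r$. Let $t_k$ be the $k$th Taylor coefficient of $\alpha\mapsto B_0(\gamma,s)$ at $\alpha_1$. We claim that
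\begin{equation}\label{eq:tk}
|t_k|\le Ce^{-\sigma s}(\kappa L_k)^k\qquad\forall s\ge s_0.
\end{equation}

\noindent\textbf{Case} $1^\circ$: $(\alpha_0-2r)s\le L_k$. By \eqref{eq:B1} and Cauchy's estimate on the disc of radius $(\pi-2\delta)/s$,
$$|t_k|\le Ce^{-\sigma s}\Bigl(\frac s{\pi-2\delta}\Bigr)^k\le Ce^{-\sigma s}(\kappa L_k)^k.$$

\noindent\textbf{Case} $2^\circ$: $(\alpha_0-2r)s>L_k$. Cut the disc $|\alpha-\alpha_1|\le r/2$ into the pieces $D_j$ on which $|s\Im\alpha-j\pi|\le\pi/2$. Then
$$t_k=\frac1{2\pi i}\sum_j\oint_{\partial D_j}\frac{B_j(\gamma,s)}{(\alpha-\alpha_1)^{k+1}}\,d\alpha,$$
because the terms with $j\ne0$ vanish. There are at most $Cs$ chords. Each is traversed twice, in opposite directions, and has distance more than $1/s$ from $\alpha_1$. Using \eqref{eq:B1} on the circle and \eqref{eq:B2} on the chords, we get
$$|t_k|\le Ce^{-\sigma s}(2/r)^k+Cs^{k+2}\exp(-ce^{(\alpha_0-r)s}).$$
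Since $k+2<e^{(\alpha_0-2r)s}$, the last term is at most
$$C\exp\bigl(e^{(\alpha_0-2r)s}\log s-ce^{(\alpha_0-r)s}\bigr)\le Ce^{-\sigma s}.$$
As $L_k\to\infty$, we have $(2/r)^k\le C(\kappa L_k)^k$, and \eqref{eq:tk} follows.

The coefficient $t_k$ is holomorphic in $\beta$, so Cauchy's estimate in $\beta$ proves the lemma for $s\ge s_0$. The remaining $x$ lie in a compact subset of $(0,1]$, where Lemma \ref{lem:rho} gives the stronger bound $C^{k+l+1}k!\,l!$.
\end{proof}

\begin{lem}\label{lem:analytic}
If $\phi\in L^1(m)$ agrees near $0$ with a convergent power series, then $\gamma\mapsto\int_0^1\phi\rho_\gamma\,dm$ is real analytic on $\fD$. In particular, $Z$ is real analytic.
\end{lem}

\begin{proof}
For $\gamma_0\in\fD$ we may take $\tau>1$. Choose $x_0$ so small that $\phi$ is given by its power series on $[0,2x_0]$, and that $v_*:=v_\alpha(x_0)\in S_0$ for all $\gamma\in U$. By \eqref{eq:rhoA}, the substitution $x=x_0t^{-1/\alpha}$ gives, for real $\gamma$,
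\begin{equation}\label{eq:subst}
\int_0^1\phi\rho_\gamma\,dm=\int_{x_0}^1\phi\rho_\gamma\,dm+v_*\int_1^\infty\phi(x_0t^{-1/\alpha})A_0(tv_*)\,dt.
\end{equation}
The first term is analytic by Lemma \ref{lem:rho}. For $\gamma\in U$ we have $|x_0t^{-1/\alpha}|\le x_0$, so the last integrand is holomorphic in $\gamma$ and is $O(t^{-\tau})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We denote the parameter in the theorem by $\gamma_0$.

\subsection{Upper bound and analyticity}
Part (iii) follows from Lemma \ref{lem:analytic}, since $Z>0$.

If $\phi$ is admissible, Lemma \ref{lem:deriv} with $\sigma$ close to $\frac1{\beta_0}-\alpha_0$ allows us to differentiate $Z\cR_\phi=\int\phi\rho_\gamma\,dm$ under the integral sign. So $Z\cR_\phi$ satisfies \eqref{eq:upper}. Multiplication by an analytic function preserves such a bound with the same $\kappa$. This follows from the Leibniz rule and
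\begin{equation}\label{eq:leibniz}
\sum_{i=0}^kC^i(\kappa L_{k-i})^{k-i}\le(\kappa L_k)^k\sum_{i=0}^k\Bigl(\frac C{\kappa L_k}\Bigr)^i\le C'(\kappa L_k)^k.
\end{equation}
Multiplying by $1/Z$ proves (i).

\subsection{Lower bound}
Fix $0<\kappa<1/(\pi\alpha_0)$. We show that the continuous linear functionals
$$\phi\mapsto\frac{\partial_1^k\cR_\phi(\gamma_0)}{k!\,(\kappa L_k)^k},\qquad k\ge0,$$
are pointwise bounded only on a meager subset of the Fr\'echet space $C^\infty[0,1]$. Part (ii) then follows from (i), on letting $\kappa$ increase to $1/(\pi\alpha_0)$ along a sequence.

Suppose otherwise. By the Banach--Steinhaus theorem and \eqref{eq:leibniz}, there are $C,N$ such that
\begin{equation}\label{eq:contra}
\frac1{k!}\biggl|\partial_1^k\int_0^1\phi\rho_\gamma\,dm\biggr|_{\gamma=\gamma_0}\le C\|\phi\|_{C^N}(\kappa L_k)^k\qquad\forall k\ge0,\ \phi\in C^\infty[0,1].
\end{equation}
Choose $\eta>0$ and $r_1\in(\pi,4)$ with $r_1\kappa\alpha_0(1+\eta)\le1$. Below, $s\to\infty$ and $R=e^{\alpha_0s}$.

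\smallskip\noindent\textbf{Step 1: test functions.}
Let $\chi$ be a smooth probability density supported in $[0,1]$. With $B_j$ as in \eqref{eq:B}, put
$$I_j(\zeta)=\int_0^1\chi(t)\,B_j\bigl((\alpha_0+\zeta/s,\beta_0),\,s+tR^{-2}\bigr)\,dt,\qquad j=0,1.$$
Uniformly in $|\zeta|\le4$ and $t\in[0,1]$, the corresponding point $v$ satisfies
\begin{equation}\label{eq:v}
\log v=\log(R/\alpha_0)+\zeta+O(1/s).
\end{equation}
The formulas defining $A_j$ and $\Phi$ do not depend on $\delta$, so we may take $\delta$ as small as we like. Hence on any compact subset of $\{|\zeta|<4,\ |\Im\zeta-j\pi|<\pi\}$, the function $I_j$ is holomorphic and bounded by $e^{Cs}$ for large $s$.

For real $\zeta$ we have
\begin{equation}\label{eq:test}
I_0(\zeta)=\int_0^1\phi_s\,\rho_{(\alpha_0+\zeta/s,\beta_0)}\,dm,\qquad\phi_s(x)=R^2\chi\bigl(R^2(-\log(2x)-s)\bigr),
\end{equation}
and $\|\phi_s\|_{C^N}\le e^{Cs}$.

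\smallskip\noindent\textbf{Step 2: the size of $I_0-I_1$.}
Let $p$ be the least index given by Lemma \ref{lem:nonzero}, and put $\nu=2\pi p/\alpha_0$. Let $\zeta$ range over a compact subset of $\{|\zeta|<4,\ 0<\Im\zeta<\pi\}$. Since $c_{0,p}(\cdot,\beta_0)$ vanishes to at most finite order at $\alpha_0$,
$$s^{-C}\le|c_{0,p}(\alpha_0+\zeta/s,\beta_0)|\le C.$$
By \eqref{eq:Phi} and \eqref{eq:v}, $\Im\Phi(v)=\alpha_0^{-1}R\,(\Im e^\zeta+o(1))\ge cR$. So the series in \eqref{eq:jump} equals its $p$th term times $1+o(1)$. As $t$ ranges over $[0,1]$, the point $v$ moves by $O(1/R)$, so $B_0-B_1$ changes only by a factor $1+o(1)$. Consequently
\begin{equation}\label{eq:rate}
R^{-1}\log|I_0(\zeta)-I_1(\zeta)|\longrightarrow-\nu\Im e^\zeta
\end{equation}
uniformly on the compact set.

\smallskip\noindent\textbf{Step 3: polynomial approximation.}
Let $P$ be the Taylor polynomial of $I_0$ at $0$ of degree $\lfloor R^{1+\eta}\rfloor-2$. For $k$ up to this degree, $L_k\le(1+\eta)\alpha_0s$. By \eqref{eq:contra} and \eqref{eq:test}, the $k$th coefficient of $P$ is at most $e^{Cs}(\kappa L_k/s)^k\le e^{Cs}r_1^{-k}$ in modulus. Thus
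$$|P|\le e^{Cs}\quad\text{on }\{|\zeta|\le r_1\}.$$
On each compact subset of $\{|\zeta|<\pi\}$, Step 1 and Cauchy's estimates give
$$|P-I_0|\le\exp(Cs-cR^{1+\eta}).$$

\smallskip\noindent\textbf{Step 4: the maximum principle.}
Let $\Omega=\{|\zeta|<r_1,\ \Im\zeta>1\}$. The functions $u_s=R^{-1}\log|P-I_1|$ are subharmonic near $\overline\Omega$, and $u_s\le Cs/R$ on $\overline\Omega$. By Step 3 and \eqref{eq:rate},
$$u_s\longrightarrow-\nu\Im e^\zeta\quad\text{locally uniformly on }\Omega\cap\{|\zeta|<\pi\}.$$
In particular, there is $c_0>0$ such that $u_s\le-c_0$ on $\Delta=\{|\zeta-2i|\le\frac12\}$ for large $s$.

Let $\omega$ be the harmonic function on $\Omega\setminus\Delta$ with boundary values $1$ on $\partial\Delta$ and $0$ on $\partial\Omega$. The maximum principle gives $u_s\le-c_0\omega+Cs/R$. Letting $s\to\infty$ at $\zeta=iy$, we obtain
$$\nu\sin y\ge c_0\,\omega(iy)\qquad\text{for }\tfrac52<y<\pi.$$
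Now let $y\to\pi$. Then $\omega(i\pi)\le0$. But $i\pi$ is an interior point of the connected set $\Omega\setminus\Delta$, because $r_1>\pi$, so $\omega(i\pi)>0$. This contradiction proves (ii).

\subsection{The linear response formula}
Here $\gamma=\gamma_0$, $h=h_\gamma$ and $\tau>1$. Fix $i\in\{1,2\}$ and $0<\ve<\frac1\beta-\alpha$. Put
$$u=-(X_i\,\cN_ih)',\qquad u_k=\cL^ku,\qquad w=\partial_ih_\gamma.$$
Since $\partial_ig_i=-X_ig_i'$, differentiating $\cL h=h$ gives $w-\cL w=u$. By Lemmas \ref{lem:deriv} and \ref{lem:analytic}, $w\in L^1(m)$ and $\int w\,dm=0$. Hence also $\int u\,dm=0$. We shall prove that
\begin{equation}\label{eq:sum}
\sum_{k\ge0}|u_k(x)|\le Cx^{\frac1\beta-\alpha-1-\ve}.
\end{equation}
Granting this, $w-\sum_ku_k$ is an integrable fixed point of $\cL$ with integral zero. It vanishes by uniqueness of the invariant density. Part (iv) then follows by dominated convergence.

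\smallskip\noindent\textbf{Step 1: the left branch.}
The function $X_i\,\cN_ih$ is holomorphic near $(0,1]$. By \eqref{eq:rhoA}, \eqref{eq:asymp} and the formulas for $X_i$, it is also holomorphic and $O(|x|^{1/\beta-\ve})$ in a small sector at $0$ around the positive axis. So $u=O(|x|^{1/\beta-1-\ve})$ in a smaller sector.

By Lemma \ref{lem:orbit}, uniformly for $x\in V$,
$$|g_1^k(x)|\asymp k^{-1/\alpha},\qquad\arg g_1^k(x)\to0,\qquad|(g_1^k)'(x)|\le Ck^{-1-1/\alpha}.$$
If $V$ is small enough, it follows that $y_k:=\cN_1^ku\in H^\infty(V)$ for all $k$, with $\|y_k\|=O(k^{-1-\theta+\ve/\alpha})$. Therefore
\begin{equation}\label{eq:yk}
\sum_kk\|y_k\|<\infty,\qquad\sum_k\int_Yy_k\,dm=\int_0^1u\,dm=0.
\end{equation}
The second identity holds because the intervals $g_1^k(Y)$ tile $(0,1]$.

\smallskip\noindent\textbf{Step 2: the renewal equation.}
Expanding $(\cN_1+\cN_2)^k$ according to the leftmost factor $\cN_2$ gives
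\begin{equation}\label{eq:renewal}
u_k=y_k+\sum_{n=0}^{k-1}\cM_nu_{k-1-n}.
\end{equation}
So $u_k|_Y$ extends to an element of $H^\infty(V)$, and the formal series $\hat u=\sum z^ku_k$ and $\hat y=\sum z^ky_k$ satisfy $(I-\cM(z))\hat u=\hat y$. Let $\Pi\varphi=\rho_\gamma\int_Y\varphi\,dm$, so that $\Pi\cM=\cM\Pi=\Pi$. Applying $I-\Pi+(1-z)^{-1}\Pi$ gives
\begin{equation}\label{eq:W}
\cW(z)\hat u=(I-\Pi)\hat y+\frac{\Pi\hat y}{1-z},\qquad\cW(z):=(I-\Pi)(I-\cM(z))+\Pi\,\frac{\cM(1)-\cM(z)}{1-z}.
\end{equation}
The right side of the first equation has absolutely summable coefficients by \eqref{eq:yk}. So does $\cW$, since $\sum n\|\cM_n\|<\infty$.

For $|z|\le1$ and $z\ne1$, the operator $\cW(z)$ is invertible by Lemma \ref{lem:spec}. The operator
$$\cW(1)=I-\cM+\Pi\sum_n(n+1)\cM_n$$
is a compact perturbation of $I$. If $\cW(1)\varphi=0$, applying $I-\Pi$ shows that $\varphi$ is a multiple of $\rho_\gamma$, and then positivity gives $\varphi=0$. So $\cW(1)$ is invertible too.

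We use Wiener's lemma in the following form \cite{BP}: if a power series with absolutely summable coefficients in a unital Banach algebra is invertible at every point of the closed unit disc, then its inverse has absolutely summable coefficients. With \eqref{eq:W}, this gives $\sum_k\sup_Y|u_k|<\infty$.

\smallskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:renewal}, on $(0,1]$ we now have
$$\sum_k|u_k|\le\sum_k\cN_1^k|u|+C\sum_n\psi_n'.$$
The last sum is at most $C\rho_\gamma$ by \eqref{eq:rho}. Let $\tilde\gamma=(\alpha,\tilde\beta)$ with $1/\tilde\beta=1/\beta-\ve$. The maps $T_\gamma$ and $T_{\tilde\gamma}$ have the same left branch, and $|u|\le Cx^{1/\tilde\beta-1}$. So \eqref{eq:rho} for $\tilde\gamma$ gives $\sum_k\cN_1^k|u|\le C\rho_{\tilde\gamma}$. Now \eqref{eq:sum} follows from \eqref{eq:size}. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix

\section{Proof of Lemma \ref{lem:nonzero}}\label{app:a}

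Fix $\beta=\beta_0$. Call $\alpha>0$ \emph{degenerate} if $A_0(v)=A_1(v)$ for all large $v$ with $\arg v=\pi/2$. By Lemma \ref{lem:jump}, near any point of $(0,\infty)$ the degenerate parameters are the common real zeros of the holomorphic functions $c_{0,p}(\cdot,\beta)$. By the identity theorem, the interior of the set of degenerate parameters is closed in $(0,\infty)$. So if the lemma fails, every $\alpha>0$ is degenerate.

We show that $\alpha=1$ is not degenerate. Note that Sections \ref{sec:induce} and \ref{sec:sectors} apply whether or not the invariant measure is finite. For $\alpha=1$ we have $\theta=1/\beta<2$ and
$$F(v)=\frac{v^2}{v+1},\qquad G(v)=\frac{v+\sqrt v\sqrt{v+4}}2,\qquad E(v)=\tfrac12+\tfrac12(2v)^{-\theta}.$$

\smallskip\noindent\textbf{Step 1: continuation of $\rho_\gamma$.}
Let $D=\{|x-\frac12|<\frac12\}$, and let $D^+=\{|x|<1,\ \Re x>0\}\supset D$. The map $g_1(x)=\frac14(\sqrt{1+8x}-1)$ sends $D^+$ univalently into itself. Since $1/\beta<2$, the map $g_2$ sends $D^+$ univalently into $D$. So every composition $\psi=\psi_{n_1}\circ\dots\circ\psi_{n_k}$ is univalent on $D$.

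On a smaller concentric disc $D'$, Koebe's distortion theorem and \eqref{eq:contract} give $|\psi'|\le C\psi'(\frac12)\le C\lambda^k$, with $C$ depending only on $D'$. Fix $k$ so large that all $\psi(D')$ lie in $V$. As $\sum_\psi\psi'(\frac12)=(\cM^k1)(\frac12)<\infty$, the formula $\rho_\gamma=\sum_\psi\psi'\cdot\rho_\gamma\circ\psi$ continues $\rho_\gamma$ to $D'$. Thus $\rho_\gamma$ is holomorphic on $D$, and $Q$ is holomorphic for $|v|>\frac12$ on the whole logarithmic surface.

\smallskip\noindent\textbf{Step 2: continuation of $A_0$.}
The map $G$ preserves the slit plane $\mathbb C\setminus(-\infty,0]$ and the upper half-plane. Since $|F(w)|\le\frac12$ for $|w|\le\frac12$, it also preserves
$$\Omega_0=\{|v|>\tfrac12,\ 0<\arg v<\pi\}.$$
By the Schwarz--Pick lemma, $G^nv$ stays within bounded hyperbolic distance of $G^n(1)$ in the slit plane, and $G^n(1)\to+\infty$. So, locally uniformly in $v$, the orbit tends to infinity inside a sector $|\arg v|<\pi-\delta'$. By Lemma \ref{lem:A} with $\delta'$ in place of $\delta$, the series for $A_0$ defines a holomorphic function on $\Omega_0$.

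As $v\to-1$ in $\Omega_0$, we have $G(v)\to e^{2\pi i/3}\in\Omega_0$, while $G'$ and $Q$ stay bounded. By \eqref{eq:cohom}, $A_0(v)$ stays bounded.

\smallskip\noindent\textbf{Step 3: continuation of $A_1$.}
Let $\Omega_1=\{\Re v<-1\}$, with $\frac\pi2<\arg v<\frac{3\pi}2$. Since $F(v)=v-1+1/(v+1)$, we have $\Re F(v)<\Re v-1$ on $\Omega_1$. So the series for $A_1$ defines a holomorphic function on $\Omega_1$, and
$$A_1(v)=F'(v)\,(A_1-Q)(F(v)).$$
Take $v=-1+te^{3\pi i/4}$ and let $t\downarrow0$. Then $|F(v)|\sim t^{-1}$, $\arg F(v)\to5\pi/4$ and $|F'(v)|\sim t^{-2}$. By \eqref{eq:asymp},
$$|A_1(v)|\asymp t^{\theta-2}\longrightarrow\infty.$$

\smallskip\noindent\textbf{Conclusion.}
If $\alpha=1$ were degenerate, the identity theorem would give $A_0=A_1$ on $S_0\cap S_1$, and then on the quadrant $\Omega_0\cap\Omega_1$. Steps 2 and 3 show that this is impossible.\qed

\section{Proof of Theorem \ref{thm:bdry}}\label{app:b}

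\subsection{The boundary $\alpha=0$}
Let $\gamma_0=(0,\beta_0)$. Fix $k\ge1$ and a small $\ve>0$. In the coordinate $s=-\log(2x)$, the map $g_1$ becomes
$$H_\alpha(s)=s+\Lambda(\alpha,e^{-\alpha s}),\qquad\text{where }\Lambda(\alpha,z)\text{ solves }\Lambda=\log(1+ze^{-\alpha\Lambda}).$$
By the implicit function theorem, $\Lambda$ is holomorphic near $\{0\}\times[0,2]$.

Let $a\ge0$ be small and real. On the half-strip $\{\Re s>-2,\ |\Im s|<1\}$, the function $1/H_a'=1+a/(1+e^{aH_a})$ has real part at least $1$, so $H_a$ is $1$-Lipschitz. On the same set,
$$|H_\alpha(s)-H_a(s)|\le C|\alpha-a|(1+|s|)$$
for complex $\alpha$, as long as the right side is small.

For real $s\ge-\log2$, put $s_n=H_a^n(s)$ and $N=s+n+2$. Since $s_{n+1}\ge0$, the increment $s_{n+1}-s_n=\log(1+e^{-as_{n+1}})$ lies between $\frac12e^{-as_{n+1}}$ and $1$. Hence $s_n\le N$ and $s_n-s\ge\frac n2e^{-as_n}$. It follows that $N\le C(s_n+1)e^{as_n}$, and so
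\begin{equation}\label{eq:N}
N^{2k+2}\le Ce^{\ve s_n}\qquad\text{if }a\le\ve/(4k+4).
\end{equation}

Suppose that $|\tilde s-s|<\frac12$ and $|\alpha-a|<cN^{-2}$. For small $c$, the two estimates on $H$ give inductively $|H_\alpha^i(\tilde s)-s_i|\le\frac12+Cci/N<1$ for $i\le n$. Thus, for such $(\alpha,\tilde s)$ and complex $\beta$ near $\beta_0$,
$$\psi_n-\tfrac12=2^{-1-1/\beta}e^{-H_\alpha^n(\tilde s)/\beta}$$
is holomorphic and $O(e^{-(1/\beta_0-\ve)s_n})$. By Cauchy's estimate, the same is true of $x\psi_n'(x)$ for $|\tilde s-s|<\frac14$.

At $\gamma_0$ we have $\psi_n(x)=g_2(2^{-n}x)$, and \eqref{eq:contract}, the choice of $V$ and Lemma \ref{lem:spec} remain valid. By \eqref{eq:N}, the complex values of $\psi_n$ just considered lie in $V$ once $N$ is large. Cauchy's estimates and \eqref{eq:N} then show that every derivative $\partial$ in $\gamma$ of order at most $k$ satisfies
\begin{equation}\label{eq:zero}
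|\partial\cM_n\varphi(x)|\le C|x|^{-1}N^{2k}e^{-(\frac1{\beta_0}-\ve)s_n}\|\varphi\|\le C(n+1)^{-2}|x|^{\frac1{\beta_0}-1-2\ve}\|\varphi\|.
\end{equation}
Here $\varphi\in H^\infty(V)$, $\gamma=(a,\beta)$ is real and near $\gamma_0$, and $x\in(0,1]\cup V$; for $x\in V$, the number $s$ corresponds to the nearest point of $Y$. For bounded $N$, estimate \eqref{eq:zero} holds because the finitely many branches involved are holomorphic near $\gamma_0$, for $x$ in a compact set.

By \eqref{eq:zero}, $\gamma\mapsto\cM$ is $C^k$ in operator norm near $\gamma_0$ in $\{\alpha\ge0\}$. Hence so are its spectral projection at $1$ and $\rho_\gamma\in H^\infty(V)$. Applying \eqref{eq:zero} to \eqref{eq:rho}, we see that the derivatives of $\rho_\gamma(x)$ of order at most $k$ are continuous and $O(x^{1/\beta_0-1-2\ve})$. So $\cR_\phi$ is $C^k$ near $\gamma_0$.

This holds for every $k$ and at every point of $\{\alpha=0\}$ at which $\phi$ is admissible. Admissibility is an open condition on $\gamma$, so together with Theorem \ref{thm:main}(i) this proves (i).

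\subsection{The boundary $\alpha\beta=1$}
Take $\tau=\frac34$. The absolute error in \eqref{eq:asymp} is then $O(|v|^{-3/2})$, which is integrable. So \eqref{eq:subst} with $\phi=1$ gives, for $\gamma\in\fD$ near $\gamma_0$,
$$Z(\gamma)=\frac{a_\gamma\rho_\gamma(\frac12)\,v_*^{1-\theta}}{\theta-1}+Z_1(\gamma),$$
where $Z_1$ is holomorphic in a full neighborhood of $\gamma_0$. Hence $(1-\alpha\beta)Z$ extends analytically, and its value at $\gamma_0$ is $2^{-1-\alpha_0}\alpha_0^{-1}\rho_{\gamma_0}(\frac12)>0$. Finally,
$$\frac{\cR_\phi(\gamma)-\phi(0)}{1-\alpha\beta}=\frac1{(1-\alpha\beta)Z(\gamma)}\int_0^1(\phi-\phi(0))\,\rho_\gamma\,dm,$$
and the integral is $C^\infty$ near $\gamma_0$ by Lemma \ref{lem:deriv}. This proves (ii).\qed

\end{document}
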